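\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\scale}{scale}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TL}{\dot{\mathbf{f}}^{\alpha}_{p,q}}
\newcommand{\TLone}{\dot{\mathbf{f}}^{\alpha_1}_{p_1,q_1}}
\newcommand{\TLtwo}{\dot{\mathbf{f}}^{\alpha_2}_{p_2,q_2}}
\newcommand{\FF}{\dot{\mathbf{F}}^{\alpha}_{p,q}}

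\title{Inclusions and isomorphisms of discrete Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when one discrete anisotropic Triebel-Lizorkin space is contained in another, when two such spaces agree after a permutation of the coordinates, and when they are isomorphic as quasi-Banach spaces. The results cover all expansive matrices, all $\alpha \in \R$ and all $p,q \in (0,\infty]$. For any two expansive matrices $A$ and $B$, a single bijection between their dilated cubes identifies $\TL(A)$ with $\TL(B)$ for all parameters. It can be chosen to preserve scales precisely when $|\det(A)| = |\det(B)|$. The pair $(p,q)$ is shown to be a complete isomorphic invariant, both of the sequence spaces and of the corresponding function spaces.
\end{abstract}

\maketitle

\section{Introduction}

A matrix $A \in \GL(d,\R)$ is called expansive if its spectrum lies outside the closed unit disc. Such a matrix generates the family $\cQ^A$ of dilated cubes $Q^A_{j,k} = A^j([0,1]^d + k)$, where $k \in \Z^d$ and $j \in \Z$ is the \emph{scale} of the cube. For $\alpha \in \R$, $p \in (0,\infty)$ and $q \in (0,\infty]$, the discrete Triebel-Lizorkin space $\TL(A)$ consists of the complex sequences $c = (c_Q)_{Q \in \cQ^A}$ for which
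\[
 \| c \|_{\TL(A)} := \bigg\| \bigg( \sum_{Q \in \cQ^A} \big( |Q|^{-\alpha - 1/2} |c_Q| \one_Q \big)^q \bigg)^{1/q} \bigg\|_{L^p}
\]
is finite; the definition for $p = \infty$ is recalled in Section \ref{sec:TL}. These are the coefficient spaces of the anisotropic Triebel-Lizorkin function spaces $\FF(A)$, see \cite{FJ, BH, B07}.

Throughout, $A \in \GL(d_1,\R)$ and $B \in \GL(d_2,\R)$ are expansive, $\alpha_1,\alpha_2 \in \R$ and $p_1,p_2,q_1,q_2 \in (0,\infty]$. We write
\[
 a := |\det(A)|, \qquad b := |\det(B)|, \qquad s_i := \alpha_i + 1/2 - 1/p_i .
\]
If $d_1 = d_2 = d$, then both $\cQ^A$ and $\cQ^B$ are identified with $\Z \times \Z^d$.

In order to transfer results from isotropic to anisotropic spaces, Triebel conjectured in \cite{T04} that diagonal dilations with the same determinant yield the same sequence spaces. He later disproved this for $p \neq q$, see \cite[Proposition 5.26]{T06}. The coincidence problem for general dilations was solved by van Velthoven and Voigtlaender \cite[Theorems 1.2 and 1.3, Lemma 3.1]{VV}, whose result can be phrased as follows.

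\begin{theorem}[\cite{VV}] \label{thm:VV}
Let $d_1 = d_2$. Then $\TLone(A) = \TLtwo(B)$ if and only if $p_1 = p_2$, $q_1 = q_2$, $a^{s_1} = b^{s_2}$, and either $p_1 = q_1$ or $A^k = B^k$ for some $k \in \N$.
\end{theorem}

Bownik and van Velthoven \cite[Section 5]{BV} recently showed that distinct spaces can still be closely related. They assume that $A$ and $B$ are \emph{equivalent}, meaning that $d_1 = d_2$ and $\sup_{j \in \Z} \| A^{-j} B^{\lfloor j \ln a / \ln b \rfloor} \| < \infty$; this is the condition that classifies the function spaces \cite{KVV}. For equivalent matrices with $a = b$, they find a scale-preserving permutation that maps $\TL(A)$ onto $\TL(B)$. For equivalent matrices with $a \neq b$, they obtain a retraction.

In this paper we replace the equality in Theorem \ref{thm:VV} by weaker relations and give necessary and sufficient conditions for each of them. The first is inclusion.

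\begin{theorem} \label{thm:inclusion}
Let $d_1 = d_2$. Then $\TLone(A) \subseteq \TLtwo(B)$ if and only if $a^{s_1} = b^{s_2}$ and one of the following conditions holds:
\begin{enumerate}[label=\textnormal{(\roman*)}]
 \item $p_1 < p_2$;
 \item $q_1 \leq p_1 = p_2 \leq q_2$;
 \item $p_1 = p_2$, $q_1 \leq q_2$, and $A^k = B^k$ for some $k \in \N$.
\end{enumerate}
\end{theorem}

Applied in both directions, this gives back Theorem \ref{thm:VV}. We turn to permutations. For an injection $\sigma : \cQ^A \to \cQ^B$, let $\sigma_* c$ be the sequence with $(\sigma_* c)_{\sigma(Q)} = c_Q$ that vanishes outside the range of $\sigma$.

\begin{theorem} \label{thm:sufficient}
For any two expansive matrices $A$ and $B$, there is a bijection $\pi : \cQ^A \to \cQ^B$ with $|\pi(Q)| \asymp |Q|$ such that $\pi_*$ is an isomorphism of $\TL(A)$ onto $\TL(B)$ for all $\alpha \in \R$ and $p,q \in (0,\infty]$. If $a = b$, then $\pi$ can be chosen to preserve scales.
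\end{theorem}

This removes the equivalence hypothesis from the results of \cite{BV}, and it replaces their retraction by an isomorphism. Even the dimensions may differ. In particular, Triebel's conjecture becomes true once the cubes within each scale are relabelled. The pair $A = \diag(2,8)$, $B = 4 \cdot I_2$ is an example to which \cite{BV} does not apply.

Our main result is the following classification.

\begin{theorem} \label{thm:main}
The following assertions hold:
\begin{enumerate}[label=\textnormal{(\roman*)}]
 \item $\TLone(A)$ and $\TLtwo(B)$ are isomorphic as quasi-Banach spaces if and only if $p_1 = p_2$ and $q_1 = q_2$.
 \item There is a bijection $\pi : \cQ^A \to \cQ^B$ with $\pi_* \TLone(A) = \TLtwo(B)$ if and only if $p_1 = p_2$, $q_1 = q_2$, and either $\alpha_1 = \alpha_2$, or $p_1 = q_1$ and $s_1 s_2 \neq 0$.
 \item There is such a bijection that preserves scales if and only if $p_1 = p_2$, $q_1 = q_2$, $a^{s_1} = b^{s_2}$, and either $p_1 = q_1$ or $a = b$.
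\end{enumerate}
\end{theorem}

Thus the conclusion $(p_1,q_1) = (p_2,q_2)$ of Theorem \ref{thm:VV} already follows from the existence of an arbitrary linear isomorphism. The same classification holds for the function spaces.

\begin{theorem} \label{thm:function}
For all $\alpha \in \R$ and $p,q \in (0,\infty]$, the space $\FF(A)$ is isomorphic to $\TL(A)$. Hence $\dot{\mathbf{F}}^{\alpha_1}_{p_1,q_1}(A)$ and $\dot{\mathbf{F}}^{\alpha_2}_{p_2,q_2}(B)$ are isomorphic if and only if $p_1 = p_2$ and $q_1 = q_2$.
\end{theorem}

Some cases of these isomorphic classifications are classical. The diagonal $p = q$ consists of the spaces $\ell^p$, and $q = 2$ corresponds to $L^p$, $H^p$ and $\mathrm{BMO}$. Isomorphisms between $H^1$ spaces over spaces of homogeneous type were studied by M\"uller \cite{M}. We have not found the classification for general $(p,q)$ in the literature, even for $A = B = 2 \cdot I_d$. Its closest relatives are the classifications of the spaces $\ell^p(\ell^q)$ in \cite{CM, AA} and of the spaces $L^p(L^q)$, $1 \leq p,q \leq \infty$, in \cite{AB}.

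We briefly describe the proofs. For Theorem \ref{thm:sufficient}, we do not match cubes that are close to each other in $\R^d$, as is done in \cite{BV}. Instead, we replace each family of cubes by a family of intervals on a half-line, using an ordered version of Christ's dyadic cubes \cite{C, HK}. Stretching the half-line makes enough room to inject either family into the other. The remaining tools are the Fefferman-Stein inequality and the Schr\"oder-Bernstein argument, both of which also appear in \cite{BV}; for the latter in the context of unconditional bases, see \cite{W}. Theorem \ref{thm:inclusion} combines the test sequences of \cite{T06, VV} with Sobolev-type embeddings. Most of the work goes into Theorem \ref{thm:main}(i), in particular into the nonseparable spaces. Its basic tool is a random selection lemma, in the spirit of the results of Raynaud \cite{R} and of Kwapie\'n and Sch\"utt \cite{KS} on copies of $\ell^r(\ell^s)$ in Lebesgue spaces. We also use Kalton's form of Krivine's theorem \cite{K}, a truncation of Kadec-Pe{\l}czy\'nski type \cite{KP} and, as in \cite{AB}, local reflexivity.

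Section \ref{sec:TL} collects the facts on the sequence spaces that we need. The sufficient conditions are proved in Section \ref{sec:sufficient} and the necessary ones in Section \ref{sec:necessary}. Section \ref{sec:function} treats the function spaces. The construction of the ordered cubes is given in the appendix.

\subsection*{Notation}
We write $|E|$ for Lebesgue measure, $\# S$ for cardinality, $\mathcal{B}_r(z)$ for an open Euclidean ball, and $\| \cdot \|_\infty$ for the maximum norm on $\R^d$ and its operator norm. For $L > 0$, we set $LE = \{ Lz : z \in E \}$. The unit vectors are denoted by $e_Q$, the conjugate exponent of $p$ by $p'$, and expectation by $\E$. Powers and moduli of sequences are taken coordinatewise, and $\ell^q$-sums are suprema if $q = \infty$. The constants in $\lesssim$ and $\asymp$ may depend on the matrices, on the exponents and on a given operator, but not on the sequences or on the number of vectors involved.

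\section{Discrete Triebel-Lizorkin spaces} \label{sec:TL}

For $p = \infty$ and $q < \infty$, one defines
\[
 \| c \|_{\dot{\mathbf{f}}^{\alpha}_{\infty,q}(A)} := \sup_{P \in \cQ^A} \bigg( \frac{1}{|P|} \int_P \sum_{\scale(Q) \leq \scale(P)} \big( |Q|^{-\alpha-1/2} |c_Q| \one_Q(z) \big)^q \, dz \bigg)^{1/q},
\]
and $\| c \|_{\dot{\mathbf{f}}^{\alpha}_{\infty,\infty}(A)} := \sup_Q |Q|^{-\alpha-1/2} |c_Q|$. It is convenient to normalize the unit vectors by setting
\[
 X_{p,q}(A) := \dot{\mathbf{f}}^{1/p-1/2}_{p,q}(A).
\]
With $s = \alpha + 1/2 - 1/p$, the map $c \mapsto (|Q|^{-s} c_Q)_Q$ is an isometry of $\TL(A)$ onto $X_{p,q}(A)$. For $p < \infty$, we have
\[
 \| x \|_{X_{p,q}(A)} = \| G_{p,q} x \|_{L^p}, \qquad G_{p,q} x := \bigg( \sum_{Q} \big( |Q|^{-1/p} |x_Q| \one_Q \big)^q \bigg)^{1/q}.
\]
The following properties are consequences of the definitions and Minkowski's inequality; for completeness of the spaces, see \cite[Lemma 2.3]{VV}.

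\begin{enumerate}[label=(P\arabic*)]
 \item $X_{p,q}(A)$ is a solid quasi-Banach space with $\| e_Q \| = 1$. The quasi-norm of a sequence is the supremum of the quasi-norms of its restrictions to finite sets. By the closed graph theorem, an inclusion or a map $\sigma_*$ between two of our spaces is automatically bounded.
 \item $X_{p,p}(A) = \ell^p$, and $X_{p,q}(A)$ increases with $q$. If the cubes in the support of $x$ are pairwise disjoint up to null sets, then $\| x \|_{X_{p,q}(A)} = \| x \|_{\ell^p}$.
 \item $X_{p,q}(A)$ is normed if $p,q \geq 1$, and $\| |x|^r \|_{X_{p/r,q/r}(A)} = \| x \|_{X_{p,q}(A)}^r$ for $0<r<\infty$. Hence $\| (\sum_i |x_i|^r)^{1/r} \| \leq (\sum_i \| x_i \|^r)^{1/r}$ in $X_{p,q}(A)$ whenever $r \leq \min\{p,q\}$.
 \item If $r = \max\{p,q\} < \infty$ and the $x_i \in X_{p,q}(A)$ have disjoint supports, then $\| \sum_i x_i \| \geq (\sum_i \| x_i \|^r)^{1/r}$.
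\end{enumerate}

For $P \in \cQ^A$, let $P^*$ be the union of all cubes that meet $P$ and have scale at most $\scale(P)$. Since $\sup_{i \leq 0} \| A^i \| < \infty$, the set $A^{-\scale(P)} P^*$ has uniformly bounded diameter. In particular, $|P^*| \lesssim |P|$.

The next lemma is standard, cf.\ \cite{FJ, BH}.

\begin{lemma} \label{lem:FS}
Let $p \in (0,\infty)$, $q \in (0,\infty]$ and $\eps > 0$. Let $(P_\lambda)$ be a countable family, with repetitions allowed, of cubes from $\cQ^A$ or of bounded intervals in $\R$. If $E_\lambda \subseteq P_\lambda$ are Borel sets with $|E_\lambda| \geq \eps |P_\lambda|$, then, for all $\beta_\lambda \geq 0$,
\[
 \Big\| \Big( \sum_\lambda (\beta_\lambda \one_{P_\lambda})^q \Big)^{1/q} \Big\|_{L^p} \asymp_\eps \Big\| \Big( \sum_\lambda (\beta_\lambda \one_{E_\lambda})^q \Big)^{1/q} \Big\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Fix $0 < r < \min\{p,q\}$. The Hardy-Littlewood maximal operator $\mathcal{M}$ associated with $A$, or the usual one on $\R$, satisfies $\one_{P_\lambda} \lesssim_\eps \mathcal{M} \one_{E_\lambda}$. Apply the Fefferman-Stein inequality in $L^{p/r}(\ell^{q/r})$ to the functions $\beta_\lambda^r \one_{E_\lambda}$. The other estimate is trivial.
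\end{proof}

For injections, the case $p = \infty$ can be reduced to the case $p = 1$.

\begin{lemma} \label{lem:endpoint}
Let $\sigma : \cQ^A \to \cQ^B$ be injective and $q \in (0,\infty)$. Then $\| \sigma_* x \|_{X_{\infty,q}(B)} \asymp \| x \|_{X_{\infty,q}(A)}$ holds for all $x$ if and only if $\| \sigma_* y \|_{X_{1,\infty}(B)} \asymp \| y \|_{X_{1,\infty}(A)}$ holds for all $y$.
\end{lemma}

\begin{proof}
By (P3), we may assume that $q = 1$. We first check the Carleson duality
\begin{equation} \label{eq:carleson}
 \| x \|_{X_{\infty,1}(A)} \asymp \sup \Big\{ \sum_Q |x_Q y_Q| : \| y \|_{X_{1,\infty}(A)} \leq 1 \Big\}.
\end{equation}
By a result of Bownik \cite{B08} (see \cite[Lemma 2.1]{VV}), there are Borel sets $E_Q \subseteq Q$ with $|E_Q| > |Q|/2$ and $\| \sum_Q |x_Q| \one_{E_Q} \|_{L^\infty} \lesssim \| x \|_{X_{\infty,1}(A)}$. Therefore
\[
 \sum_Q |x_Q y_Q| \leq 2 \int \Big( \sum_Q |x_Q| \one_{E_Q} \Big) G_{1,\infty} y \lesssim \| x \|_{X_{\infty,1}(A)} \| y \|_{X_{1,\infty}(A)}.
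\]
Conversely, given $P \in \cQ^A$, put $y_Q = |Q|/|P|$ if $Q$ meets $P$ and $\scale(Q) \leq \scale(P)$, and $y_Q = 0$ otherwise. Then $\| y \|_{X_{1,\infty}(A)} \leq |P^*|/|P| \lesssim 1$, while $\sum_Q |x_Q y_Q|$ dominates the average over $P$ in the definition of $\| x \|_{X_{\infty,1}(A)}$. This proves \eqref{eq:carleson}.

By solidity and finite-dimensional duality, the two norms in \eqref{eq:carleson} are dual to each other on the sequences supported in any given finite set, up to constants independent of the set. The same holds for $B$. The lemma now follows from (P1).
\end{proof}

Lastly, we record the test sequences used in \cite{T06, VV}, in a form suited to our normalization.

\begin{lemma} \label{lem:tower}
Let $P \in \cQ^A$ have scale $0$ and let $N \in \N$. Put $x_Q = |Q|^{1/p}$ if $Q$ meets $P$ and $-N \leq \scale(Q) \leq -1$, and $x_Q = 0$ otherwise. Then $\| x \|_{X_{p,q}(A)} \asymp N^{1/q}$ for all $q \in (0,\infty]$. In particular, $\| x \|_{\ell^p} \asymp N^{1/p}$.
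\end{lemma}

\begin{proof}
At each of the $N$ scales, the cubes in the support of $x$ cover $P$, lie in $P^*$ and overlap only in null sets. Hence the function $(\sum_Q (|Q|^{-1/p} x_Q \one_Q)^q)^{1/q}$ lies between $N^{1/q} \one_P$ and $N^{1/q} \one_{P^*}$ almost everywhere. This gives the claim for $p < \infty$ and for $p = \infty$.
\end{proof}

\section{Sufficient conditions} \label{sec:sufficient}

\subsection{From cubes to intervals}
We use the following ordered version of Christ's cubes, which is proved in the appendix.

\begin{lemma} \label{lem:cells}
Let $D \in \GL(d,\R)$ satisfy $\| D^{-1} \|_\infty \leq 1/10$. There are Borel sets $C_{n,k}$ and half-open intervals $I_{n,k}$, where $n \in \Z$ and $k \in \Z^d$, with the following properties:
\begin{enumerate}[label=\textnormal{(\alph*)}]
 \item For each $n$, the $C_{n,k}$ partition $\R^d$ and the $I_{n,k}$ partition $[0,\infty)$. Both partitions refine those of level $n+1$.
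 \item $|I_{n,k}| = |C_{n,k}|$. For $n \leq n'$, we have $C_{n,k} \subseteq C_{n',k'}$ if and only if $I_{n,k} \subseteq I_{n',k'}$.
 \item $D^n \big( k + (-\frac49,\frac49)^d \big) \subseteq C_{n,k} \subseteq D^n \big( k + [-\frac59,\frac59]^d \big)$.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{lem:intervals}
There are $\kappa \geq 1$ and intervals $J_Q \subseteq [0,\infty)$, $Q \in \cQ^A$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
 \item $|Q|/\kappa \leq |J_Q| \leq |Q|$, and the intervals of distinct cubes of the same scale are disjoint.
 \item Every interval in $[0,\infty)$ of length at least $\kappa a^j$ contains $J_Q$ for some $Q$ of scale $j$.
 \item For $p \in (0,\infty)$ and $q \in (0,\infty]$,
 \[
  \| x \|_{X_{p,q}(A)} \asymp \Big\| \Big( \sum_Q \big( |Q|^{-1/p} |x_Q| \one_{J_Q} \big)^q \Big)^{1/q} \Big\|_{L^p(\R)}.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
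Write $d = d_1$. Choose $N \in \N$ with $\| A^{-i} \|_\infty \leq 1/10$ for all $i \geq N$, and apply Lemma \ref{lem:cells} to $D = A^N$. By (c),
\[
 (8/9)^d a^{nN} \leq |C_{n,k}| \leq (10/9)^d a^{nN}.
\]
For a cube $Q$ of scale $j$, let $n$ satisfy $N \leq j - nN < 2N$. Let $E_Q = C_{n,k}$ be the set of level $n$ that contains the center of $Q$, and put $J_Q := I_{n,k}$. The $\| \cdot \|_\infty$-diameter of $A^{-j} E_Q$ is at most $\frac{1}{10} \cdot \frac{10}{9} < \frac12$, so $E_Q$ lies in the interior of $Q$. Moreover, $|E_Q| \geq (8/9)^d a^{-2N} |Q|$. This proves (i) for all large $\kappa$.

By Lemma \ref{lem:FS}, we may replace $\one_Q$ by $\one_{E_Q}$ in the quasi-norm of $X_{p,q}(A)$. If $x$ is finitely supported, then the resulting function on $\R^d$ and the function in (iii) take the same constant value on $C_{n,k}$ and on $I_{n,k}$, respectively, once $n$ is sufficiently small. They therefore have the same $L^p$-norm. Monotone convergence yields (iii).

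For (ii), let $n$ now satisfy $N \leq nN - j < 2N$. An interval $I \subseteq [0,\infty)$ of length at least $3 (10/9)^d a^{2N} a^j$ contains some $I_{n,k}$. Let $Q$ be a cube of scale $j$ containing $D^n k$. Since $D^{-n} Q$ has diameter at most $1/10$, we get $E_Q \subseteq Q \subseteq C_{n,k}$ from (c). Hence $J_Q \subseteq I_{n,k} \subseteq I$.
\end{proof}

\subsection{The permutation}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Apply Lemma \ref{lem:intervals} to $A$ and to $B$, with a common constant $\kappa$. This gives intervals $J_Q$, $Q \in \cQ^A$, and $J'_R$, $R \in \cQ^B$.

\medskip \noindent
\textbf{Step 1.} We construct an injection $\sigma : \cQ^A \to \cQ^B$. Put $\nu(j) := \lfloor j \ln a / \ln b \rfloor$, so that $a^j / b < b^{\nu(j)} \leq a^j$. Choose $M \in \N$ with $M \ln a \geq \ln b$. Then $\nu$ is nondecreasing and $\nu(j+M) > \nu(j)$, so $j$ is determined by $\nu(j)$ together with $j \bmod M$.

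For each fixed scale, the intervals $J'_R$ are disjoint and their lengths are bounded below. We may thus number them from left to right. Call this number, taken modulo $M$, the \emph{color} of $R$.

Let $L := M \kappa^2$ and let $Q \in \cQ^A$ have scale $j$. The interval $L J_Q$ has length at least $M \kappa b^{\nu(j)}$. By Lemma \ref{lem:intervals}(ii), it contains at least $M$ of the intervals $J'_R$ with $\scale(R) = \nu(j)$. The intervals of this scale that it contains are numbered consecutively, so every color occurs. Choose $\sigma(Q)$ of scale $\nu(j)$ and color $j \bmod M$ with
\[
 J'_{\sigma(Q)} \subseteq L J_Q .
\]
The cube $\sigma(Q)$ determines $j$, and for fixed $j$ the intervals $L J_Q$ are disjoint. Hence $\sigma$ is injective. It satisfies $|\sigma(Q)| \asymp |Q|$, and it preserves scales if $a = b$.

\medskip \noindent
\textbf{Step 2.} We show that, for all $p,q \in (0,\infty]$,
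\begin{equation} \label{eq:sigma}
 \| \sigma_* x \|_{X_{p,q}(B)} \asymp \| x \|_{X_{p,q}(A)}.
\end{equation}
Let $p < \infty$. Since $|J'_{\sigma(Q)}| \asymp |L J_Q|$, Lemma \ref{lem:intervals}(iii) and Lemma \ref{lem:FS} give
\[
 \| \sigma_* x \|_{X_{p,q}(B)}
 \asymp \Big\| \Big( \sum_Q \big( |Q|^{-1/p} |x_Q| \one_{J'_{\sigma(Q)}} \big)^q \Big)^{1/q} \Big\|_{L^p}
 \asymp \Big\| \Big( \sum_Q \big( |Q|^{-1/p} |x_Q| \one_{L J_Q} \big)^q \Big)^{1/q} \Big\|_{L^p}.
\]
After a change of variable, the last expression is comparable to $\| x \|_{X_{p,q}(A)}$ by Lemma \ref{lem:intervals}(iii). The case $p = \infty > q$ follows from Lemma \ref{lem:endpoint}, and the case $p = q = \infty$ is trivial.

\medskip \noindent
\textbf{Step 3.} Interchanging $A$ and $B$ gives an injection $\tau : \cQ^B \to \cQ^A$ with the same properties. The proof of the Schr\"oder-Bernstein theorem provides a partition $\cQ^A = \mathcal{A}_1 \cup \mathcal{A}_2$ with $\mathcal{A}_2 \subseteq \tau(\cQ^B)$ such that the map $\pi$ given by $\sigma$ on $\mathcal{A}_1$ and by $\tau^{-1}$ on $\mathcal{A}_2$ is a bijection onto $\cQ^B$. By solidity and \eqref{eq:sigma} for $\sigma$ and $\tau$,
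\[
 \| \pi_* x \| \asymp \| \pi_* (\one_{\mathcal{A}_1} x) \| + \| \pi_* (\one_{\mathcal{A}_2} x) \| \asymp \| \one_{\mathcal{A}_1} x \| + \| \one_{\mathcal{A}_2} x \| \asymp \| x \|.
\]
Thus $\pi_*$ is an isomorphism of $X_{p,q}(A)$ onto $X_{p,q}(B)$. Since $|\pi(Q)| \asymp |Q|$, it is also an isomorphism of $\TL(A)$ onto $\TL(B)$ for every $\alpha$. If $a = b$, then $\pi$ preserves scales because $\sigma$ and $\tau$ do.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:main}]
Let $p = p_1 = p_2$ and $q = q_1 = q_2$. The two spaces are isometric to $X_{p,q}(A)$ and $X_{p,q}(B)$, so (i) follows from Theorem \ref{thm:sufficient}. That theorem also covers the case $\alpha_1 = \alpha_2$ of (ii), and the case $a = b$ of (iii), in which $a^{s_1} = b^{s_2}$ forces $\alpha_1 = \alpha_2$.

If $p = q$, then the spaces are weighted $\ell^p$-spaces with weights $|Q|^{-s_1}$ and $|R|^{-s_2}$. If $a^{s_1} = b^{s_2}$, every scale-preserving bijection is an isometry. If $s_1 s_2 \neq 0$, put $K = \max\{ a^{|s_1|}, b^{|s_2|} \} > 1$. For each $n \in \Z$, both families contain infinitely many cubes with weight in $[K^n, K^{n+1})$. Matching these cubes gives the required bijection.
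\end{proof}

\subsection{Inclusions}
The following lemma is a weak form of the embeddings of Jawerth and Franke \cite{J, F}. Its proof uses the well-known estimate for constant sequences, cf.\ \cite{GH}.

\begin{lemma} \label{lem:sobolev}
If $p_1 < r < p_2$, then $X_{p_1,q_1}(A) \subseteq \ell^r(\cQ^A)$ and $\ell^r(\cQ^B) \subseteq X_{p_2,q_2}(B)$.
\end{lemma}

\begin{proof}
Let $\cS$ be a finite set of cubes from one of the two families, and let $\one_{\cS}$ be its indicator sequence. Almost every point lies in exactly one cube of each scale, and the volumes form a geometric progression. For $p < \infty$, both $G_{p,q} \one_{\cS}$ and $G_{p,p} \one_{\cS}$ are therefore comparable to $G_{p,\infty} \one_{\cS}$, so
\[
 \| \one_{\cS} \|_{X_{p,q}} \asymp (\# \cS)^{1/p}.
\]
For $p = \infty > q$, the definition gives
\[
 \| \one_{\cS} \|_{X_{\infty,q}(B)}^q \leq \sum_{i \geq 0} \min\{ 1, b^{-i} \# \cS \} \lesssim \log(2 + \# \cS).
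\]

If $x \in X_{p_1,q_1}(A)$, then solidity yields $\# \{ Q : |x_Q| > t \} \lesssim t^{-p_1} \| x \|^{p_1}$ for $t > 0$, whence $x \in \ell^r$. Next, let $\| x \|_{\ell^r} \leq 1$ and fix $r < r_0 < p_2$. The set $\cS_n = \{ R \in \cQ^B : 2^{-n-1} < |x_R| \leq 2^{-n} \}$ has at most $2^{(n+1)r}$ elements, so $\| \one_{\cS_n} \|_{X_{p_2,q_2}(B)} \lesssim 2^{nr/r_0}$. With $\rho = \min\{1,p_2,q_2\}$, properties (P1) and (P3) give
\[
 \| x \|_{X_{p_2,q_2}(B)}^\rho \lesssim \sum_{n \geq 0} 2^{-n\rho(1 - r/r_0)} < \infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:inclusion}]
Since $a^{s_1} = b^{s_2}$, both spaces are normalized by the same weight, so we must show that $X_{p_1,q_1}(A) \subseteq X_{p_2,q_2}(B)$. In case (i), this is Lemma \ref{lem:sobolev}. In case (ii), (P2) gives $X_{p_1,q_1}(A) \subseteq \ell^{p_1} \subseteq X_{p_1,q_2}(B)$. In case (iii), we have $X_{p_1,q_1}(A) = X_{p_1,q_1}(B) \subseteq X_{p_1,q_2}(B)$ by Theorem \ref{thm:VV} and (P2).
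\end{proof}

\section{Necessary conditions} \label{sec:necessary}

\subsection{Inclusions}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:inclusion}]
The inclusion is bounded by (P1). Testing it on unit vectors gives $b^{-js_2} \lesssim a^{-js_1}$ for all $j \in \Z$, so $a^{s_1} = b^{s_2}$. Hence $X_{p_1,q_1}(A) \subseteq X_{p_2,q_2}(B)$. Sequences supported at scale $0$ show that $\ell^{p_1} \subseteq \ell^{p_2}$, that is, $p_1 \leq p_2$. Assume from now on that $p := p_1 = p_2$.

If $A^k = B^k$ for some $k \in \N$, then $X_{p,q_2}(B) = X_{p,q_2}(A)$ by Theorem \ref{thm:VV}. Lemma \ref{lem:tower} then gives $N^{1/q_2} \lesssim N^{1/q_1}$ for all $N$, so $q_1 \leq q_2$.

Otherwise, the matrices $M_j := B^j A^{-j}$ are pairwise distinct, and we separate the scales as in \cite[Theorem 4.4]{VV}. Given $N$, choose $z$ outside the kernels of the differences of $M_{-N},\dots,M_{-1}$. There is $\eps > 0$ such that the sets $M_j \mathcal{B}_\eps(z)$, $-N \leq j \leq -1$, are pairwise disjoint. The same is then true of the sets $M_j \mathcal{B}_{L\eps}(Lz)$ for every $L > 0$. For large $L$, there is $P \in \cQ^A$ of scale $0$ with $P^* \subseteq \mathcal{B}_{L\eps}(Lz)$. Let $x$ be the sequence of Lemma \ref{lem:tower}. Since $Q^B_{j,k} = M_j Q^A_{j,k}$, the cubes of $\cQ^B$ in the support of $x$ are disjoint up to null sets. By (P2) and Lemma \ref{lem:tower}, for all $q$,
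\[
 \| x \|_{X_{p,q}(A)} \asymp N^{1/q}, \qquad \| x \|_{X_{p,q}(B)} \asymp N^{1/p}.
\]
The inclusion gives $N^{1/p} \lesssim N^{1/q_1}$, so $q_1 \leq p$. The same construction with $A$ and $B$ interchanged gives $N^{1/q_2} \lesssim N^{1/p}$, so $p \leq q_2$.
\end{proof}

\subsection{Two lemmas}
By Theorem \ref{thm:sufficient}, it suffices to prove Theorem \ref{thm:main}(i) for the spaces $X_{p,q} := X_{p,q}(2)$, which are indexed by the dyadic intervals of $\R$. For $i,j \in \N$, put
\[
 u^p_{ij} := 2^{-j/p} \sum_{I \subseteq [i,i+1], \ |I| = 2^{-j}} e_I .
\]
These vectors have disjoint supports, and the definitions show that
\begin{equation} \label{eq:lplq}
 \Big\| \sum_{i,j} \beta_{ij} u^p_{ij} \Big\|_{X_{p,q}} = \| \beta \|_{\ell^p(\ell^q)} := \Big( \sum_i \Big( \sum_j |\beta_{ij}|^q \Big)^{p/q} \Big)^{1/p}
\end{equation}
for all $p,q \in (0,\infty]$. In particular, $X_{p,q}$ is nonseparable if $\max\{p,q\} = \infty$. If $p,q < \infty$, then the finitely supported sequences are dense. For a finite family in $X_{p,q}$, we write
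\[
 [x_\lambda]_{\lambda \in S} := \Big\| \Big( \sum_{\lambda \in S} |x_\lambda|^2 \Big)^{1/2} \Big\|_{X_{p,q}} .
\]
For disjointly supported vectors, this is the quasi-norm of their sum.

The first lemma selects, from each row of a suitable array, one function in such a way that large parts of the selected functions are disjoint.

\begin{lemma} \label{lem:selection}
Let $Z$ be $L^1(\R)$ or a space $X_{p,q}$ with $p,q \geq 1$. Let $1 < t < \infty$, $C \geq 1$, $m \in \N$ and $n = 2m$. Suppose that the nonnegative elements $h_{ij} \in Z$, $1 \leq i \leq m$, $1 \leq j \leq n$, satisfy
\[
 \| h_{ij} \| \leq C \qquad \text{and} \qquad \Big\| \Big( \sum_{j=1}^n h_{ij}^t \Big)^{1/t} \Big\| \geq \frac{n}{C}.
\]
Then there are indices $j_1,\dots,j_m$ and disjointly supported $z_i$ with $0 \leq z_i \leq h_{i j_i}$ and $\sum_i \| z_i \| \geq cm$, where $c > 0$ depends only on $t$ and $C$. If $Z = L^1(\R)$, then in particular $\| \max_i h_{i j_i} \|_{L^1} \geq cm$.
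\end{lemma}

\begin{proof}
Put $H_i := \max_j h_{ij}$. For $\delta > 0$, we have pointwise
\[
 \Big( \sum_j h_{ij}^t \Big)^{1/t} \leq \Big( \sum_j h_{ij} \Big)^{1/t} H_i^{1-1/t} \leq \delta \sum_j h_{ij} + \delta^{-1/(t-1)} H_i .
\]
Taking norms with $\delta = 1/(2C^2)$ shows that $\| H_i \| \geq 2cn$ for some $c = c(t,C) > 0$. For each $i$, partition the underlying set into measurable sets $F_{i1},\dots,F_{in}$ with $H_i = h_{ij}$ on $F_{ij}$. Choose $j_1,\dots,j_m$ independently and uniformly from $\{1,\dots,n\}$, and put
\[
 z_i := H_i \one_{F_{i j_i}} \prod_{l \neq i} \big( 1 - \one_{F_{l j_l}} \big).
\]
The $z_i$ have disjoint supports and satisfy $0 \leq z_i \leq h_{i j_i}$. Moreover,
\[
 \E z_i = \frac1n \Big( 1 - \frac1n \Big)^{m-1} H_i \geq \frac{H_i}{2n}.
\]
Hence $\E \sum_i \| z_i \| \geq \sum_i \| \E z_i \| \geq cm$, and some choice of the indices has the required property.
\end{proof}

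The second lemma is a special case of Kalton's extension of Krivine's theorem. By \cite[Theorems 2.2 and 3.3]{K}, the inequality below holds for every bounded operator from a quasi-Banach lattice into a quasi-Banach lattice that is $r$-convex for some $r > 0$. Our spaces are $r$-convex by (P3). Complex scalars are handled by passing to real and imaginary parts.

\begin{lemma}[\cite{K}] \label{lem:kalton}
If $T : X_{p_1,q_1} \to X_{p_2,q_2}$ is bounded and linear, then $[T x_\lambda]_{\lambda \in S} \lesssim [x_\lambda]_{\lambda \in S}$ for all finite families in $X_{p_1,q_1}$.
\end{lemma}

\subsection{Linear isomorphisms}
We prove Theorem \ref{thm:main}(i) in three parts, beginning with the separable spaces.

\begin{proposition} \label{prop:separable}
If $p_1,q_1,p_2,q_2 < \infty$ and there is an isomorphism $T : X_{p_1,q_1} \to X_{p_2,q_2}$, then $(p_1,q_1) = (p_2,q_2)$.
\end{proposition}

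\begin{proof}
We claim that, for all $m,n \in \N$, there are disjointly supported $y_{ij} \in X_{p_2,q_2}$, $1 \leq i \leq m$, $1 \leq j \leq n$, with
\begin{equation} \label{eq:blocks}
 \Big\| \sum_{i,j} \beta_{ij} y_{ij} \Big\| \asymp \| \beta \|_{\ell^{p_1}(\ell^{q_1})}.
\end{equation}
For each $i$, the bounded sequence $(T u^{p_1}_{ij})_{j \in \N}$ has a coordinatewise convergent subsequence. Split the corresponding vectors $u^{p_1}_{ij}$ into consecutive pairs, and let $v_{i1}, v_{i2}, \dots$ be the differences of the pairs. The $v_{il}$ satisfy \eqref{eq:lplq} up to the factor $2^{1/q_1}$, and $T v_{il} \to 0$ coordinatewise as $l \to \infty$.

We now choose $n$ distinct vectors $v_{il}$ for each $i \leq m$, one vector at a time. If $F$ is the finite set of coordinates used so far, take $l$ so large that $\one_F T v_{il}$ is small. Then take a finite set $F' \supseteq F$ outside of which $T v_{il}$ is small, and let the new vector be $\one_{F' \setminus F} T v_{il}$. If the errors are small enough in terms of $m$, $n$ and $T$, the resulting vectors satisfy \eqref{eq:blocks} with constants independent of $m$ and $n$.

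By (P3) and (P4), a sum of $n$ disjointly supported unit vectors in $X_{p_2,q_2}$ has quasi-norm between $n^{1/\max\{p_2,q_2\}}$ and $n^{1/\min\{p_2,q_2\}}$. Applying \eqref{eq:blocks} to a row and to a column shows that both $q_1$ and $p_1$ lie between $p_2$ and $q_2$. By symmetry, $\{p_1,q_1\} = \{p_2,q_2\}$.

It remains to exclude that $T$ maps $X_{q,p}$ onto $X_{p,q}$ with $p < q$. Take $n = 2m$, $t = q/p$ and $h_{ij} = (G_{p,q} y_{ij})^p$. Then $\| h_{ij} \|_{L^1} \asymp 1$. Since the $y_{ij}$ have disjoint supports, \eqref{eq:blocks} gives
\[
 \Big\| \Big( \sum_j h_{ij}^t \Big)^{1/t} \Big\|_{L^1} = \Big\| \sum_j y_{ij} \Big\|^p \asymp n .
\]
By Lemma \ref{lem:selection}, there are indices $j_i$ with
\[
 m \lesssim \big\| \max_i h_{i j_i} \big\|_{L^1} \leq \Big\| \sum_i y_{i j_i} \Big\|^p \asymp m^{p/q}.
\]
This fails for large $m$.
\end{proof}

\begin{proposition} \label{prop:small}
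Suppose that $\max\{p_1,q_1\} = \max\{p_2,q_2\} = \infty$ and $\min\{p_1,q_1,p_2,q_2\} < 2$. If there is an isomorphism $T : X_{p_1,q_1} \to X_{p_2,q_2}$, then $(p_1,q_1) = (p_2,q_2)$.
\end{proposition}

\begin{proof}
Put $r_i := \min\{p_i,q_i\}$. We may assume that $r_1 \leq r_2$, so $r_1 < 2$. By \eqref{eq:lplq}, there are unit vectors $v_1,\dots,v_n \in X_{p_1,q_1}$ with $[v_l]_{l \leq n} = n^{1/r_1}$. With $r := \min\{r_2,2\}$, Lemma \ref{lem:kalton} for $T^{-1}$ and (P3) give
\[
 n^{1/r_1} \lesssim [T v_l]_{l \leq n} \leq \Big\| \Big( \sum_l |T v_l|^r \Big)^{1/r} \Big\| \lesssim n^{1/r}.
\]
Hence $r \leq r_1 < 2$, and so $r_2 = r_1 =: p$.

It remains to exclude that $T$ maps $X_{\infty,p}$ onto $X_{p,\infty}$. Take $n = 2m$, $t = 2/p > 1$, $y_{ij} = T u^\infty_{ij}$ and $h_{ij} = (G_{p,\infty} y_{ij})^p$. Then $\| h_{ij} \|_{L^1} \asymp 1$. Since $G_{p,\infty}$ is a supremum, we have pointwise
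\[
 G_{p,\infty} \Big( \Big( \sum_j |y_{ij}|^2 \Big)^{1/2} \Big) \leq \Big( \sum_j (G_{p,\infty} y_{ij})^2 \Big)^{1/2}.
\]
Together with Lemma \ref{lem:kalton} and \eqref{eq:lplq}, this yields
\[
 \Big\| \Big( \sum_j h_{ij}^t \Big)^{1/t} \Big\|_{L^1} \geq [y_{ij}]_{j \leq n}^p \gtrsim [u^\infty_{ij}]_{j \leq n}^p = n .
\]
By Lemmas \ref{lem:selection} and \ref{lem:kalton}, there are indices $j_i$ with
\[
 m \lesssim \big\| \max_i h_{i j_i} \big\|_{L^1} \leq [y_{i j_i}]_{i \leq m}^p \lesssim [u^\infty_{i j_i}]_{i \leq m}^p = 1,
\]
which fails for large $m$.
\end{proof}

For the remaining spaces, we work in the preduals. We use three classical results.
\begin{itemize}
 \item For $1 \leq p,q < \infty$, the dual of $X_{p,q}$ is $X_{p',q'}$, with equivalent norms, under the pairing $\langle x,y \rangle = \sum_I x_I y_I$; see \cite[Section 5]{FJ} and \cite[Section 4]{B08}.
 \item The principle of local reflexivity \cite{AK}: if $Y$ is a Banach space and $E \subseteq Y^{**}$, $F \subseteq Y^*$ are finite-dimensional, then there is a linear map $U : E \to Y$ with $\| U \| \leq 2$ and $x(U\phi) = \phi(x)$ for all $\phi \in E$, $x \in F$.
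 \item Every infinite-dimensional complemented subspace of $\ell^\infty$ is isomorphic to $\ell^\infty$, see \cite{L}.
\end{itemize}

\begin{proposition} \label{prop:large}
Suppose that $\max\{p_1,q_1\} = \max\{p_2,q_2\} = \infty$ and $\min\{p_1,q_1,p_2,q_2\} \geq 2$. If there is an isomorphism $T : X_{p_1,q_1} \to X_{p_2,q_2}$, then $(p_1,q_1) = (p_2,q_2)$.
\end{proposition}

\begin{proof}
Let $Y := X_{p_2',q_2'}$, so that $Y^* = X_{p_2,q_2}$. Fix $m,n \in \N$. For $i \leq m$ and $j \leq n$, define
\[
 x_{ij} := T u^{p_1}_{ij} \in Y^*, \qquad \phi_{ij} := \big\langle T^{-1} (\cdot), u^{p_1'}_{ij} \big\rangle \in Y^{**}.
\]
Then $\phi_{ij}(x_{ij}) = 1$, and $\| \sum \beta_{ij} \phi_{ij} \| \lesssim \| \beta \|_{\ell^{p_1'}(\ell^{q_1'})}$ by \eqref{eq:lplq} and duality. Local reflexivity gives $y_{ij} \in Y$ that satisfy the same estimate as well as $\langle x_{ij}, y_{ij} \rangle = 1$.

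In a solid normed space, Khintchine's inequality, applied in each coordinate, and the triangle inequality show that $[v_\lambda]_{\lambda} \lesssim \E \| \sum_\lambda \eps_\lambda v_\lambda \|$ for independent random signs $\eps_\lambda$. Hence, for every set $S$ of pairs $(i,j)$,
\begin{equation} \label{eq:upper}
 [x_{ij}]_{(i,j) \in S} \lesssim \| \one_S \|_{\ell^{p_1}(\ell^{q_1})}, \qquad [y_{ij}]_{(i,j) \in S} \lesssim \| \one_S \|_{\ell^{p_1'}(\ell^{q_1'})}.
\end{equation}
Furthermore, the Cauchy-Schwarz inequality and duality give
\begin{equation} \label{eq:CS}
 \sum_\lambda |\langle v_\lambda, w_\lambda \rangle| \lesssim [v_\lambda]_\lambda \, [w_\lambda]_\lambda \qquad \text{for } v_\lambda \in Y^*, \ w_\lambda \in Y.
\end{equation}

Assume that $(p_1,q_1) \neq (p_2,q_2)$. By symmetry, it suffices to rule out the following three cases.

\medskip \noindent
\textbf{Case 1.} Let $p_1 < p_2$, so that $q_1 = \infty$. Take $n = 2m$. For each $i$, \eqref{eq:upper} gives $[x_{ij}]_{j \leq n} \lesssim 1$. By \eqref{eq:CS} and \eqref{eq:upper}, it follows that
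\[
 [y_{ij}]_{j \leq n} \gtrsim n, \qquad \| y_{ij} \| \lesssim 1.
\]
We claim that $[y_{i j_i}]_{i \leq m} \gtrsim m^{1/p_2'}$ for suitable indices $j_i$. Since $[y_{i j_i}]_{i \leq m} \lesssim m^{1/p_1'}$ by \eqref{eq:upper} and $p_2' < p_1'$, this is a contradiction for large $m$.

If $q_2 = \infty$, apply Lemma \ref{lem:selection} with $Z = Y = X_{p_2',1}$, $t = 2$ and $h_{ij} = |y_{ij}|$. By (P4) and H\"older's inequality,
\[
 [y_{i j_i}]_{i \leq m} \geq \Big\| \sum_i z_i \Big\| \geq \Big( \sum_i \| z_i \|^{p_2'} \Big)^{1/p_2'} \gtrsim m^{1/p_2'}.
\]
If $q_2 < \infty$, then $p_2' = 1$ and $Y = X_{1,t}$ with $t = q_2' \in (1,2]$. The functions $h_{ij} = G_{1,t} y_{ij}$ satisfy
\[
 \Big\| \Big( \sum_j h_{ij}^t \Big)^{1/t} \Big\|_{L^1} = \Big\| \Big( \sum_j |y_{ij}|^t \Big)^{1/t} \Big\|_Y \geq [y_{ij}]_{j \leq n} \gtrsim n .
\]
Lemma \ref{lem:selection} gives $[y_{i j_i}]_{i \leq m} \geq \| \max_i h_{i j_i} \|_{L^1} \gtrsim m$, as claimed.

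\medskip \noindent
\textbf{Case 2.} Let $p_1 = p_2 = \infty$ and $q_2 < q_1 < \infty$. Put $r = q_1'$ and $t = q_2'$, so that $1 < r < t \leq 2$ and $Y = X_{1,t}$. We take $m = 1$ and omit the index $i$. Let $2 \leq K \leq n/2$; the implicit constants below do not depend on $K$ or $n$. Define
\[
 g_j := G_{1,t} y_j, \qquad w := \frac1n \sum_{j=1}^n g_j, \qquad \Omega_j := \{ z \in \R : g_j(z) > K w(z) \}.
\]
Then $\| w \|_{L^1} \lesssim 1$. Write $y_j = y_j' + y_j''$, where $y_j'$ is the restriction of $y_j$ to the dyadic intervals $I$ with $|I \setminus \Omega_j| \geq |I|/2$. Lemma \ref{lem:FS}, applied to the family indexed by the pairs $(j,I)$ and to the sets $I \setminus \Omega_j$, gives
\begin{equation} \label{eq:good}
 [y_j']_{j \leq n} \leq \Big\| \Big( \sum_j |y_j'|^t \Big)^{1/t} \Big\|_Y \lesssim \Big\| \Big( \sum_j g_j^t \one_{\R \setminus \Omega_j} \Big)^{1/t} \Big\|_{L^1} \lesssim K n^{1/t}.
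\end{equation}
Applied to the sets $I \cap \Omega_j$, it gives $\| y_j'' \| \lesssim \int_{\Omega_j} g_j$.

To estimate these integrals, let $S \subseteq \{1,\dots,n\}$ contain each index independently with probability $\delta = K/n \leq 1/2$. For almost every $z$, the set $V(z) = \{ j : z \in \Omega_j \}$ has at most $1/\delta$ elements, because $\sum_j g_j = nw$. The events $S \cap V(z) = \{j\}$, $j \in V(z)$, are disjoint, and each has probability at least $\delta (1-\delta)^{1/\delta} \geq \delta/4$. Therefore
\[
 \E \max_{j \in S} g_j(z) \geq \frac{\delta}{4} \sum_j g_j(z) \one_{\Omega_j}(z),
\]
where the maximum over the empty set is $0$. Integrating and using \eqref{eq:upper} and Jensen's inequality, we obtain
\begin{equation} \label{eq:bad}
 \sum_j \| y_j'' \| \lesssim \frac{n}{K} \, \E \, [y_j]_{j \in S} \lesssim \frac{n}{K} \, \E \, (\# S)^{1/r} \leq n K^{-1/q_1}.
\end{equation}
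Combining \eqref{eq:upper}--\eqref{eq:bad} yields
\[
 n = \sum_j \langle x_j, y_j \rangle \lesssim [x_j]_{j \leq n} \, [y_j']_{j \leq n} + \sum_j \| x_j \| \| y_j'' \| \lesssim K n^{1 + 1/q_1 - 1/q_2} + n K^{-1/q_1}.
\]
Divide by $n$, and let first $n \to \infty$ and then $K \to \infty$. Since $q_2 < q_1 < \infty$, we reach a contradiction.

\medskip \noindent
\textbf{Case 3.} Let $p_1 = p_2 = \infty$ and $q_2 < q_1 = \infty$, so that $X_{p_1,q_1} = \ell^\infty$. By \eqref{eq:lplq} and duality, the map $x \mapsto \sum_{j \in \N} \langle x, u^1_{1j} \rangle u^\infty_{1j}$ is a bounded projection of $X_{\infty,q_2}$ onto a copy of $\ell^{q_2}$. But $\ell^\infty$ has no complemented copy of this separable space.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:main}(i)]
If the two spaces are isomorphic, then so are $X_{p_1,q_1}$ and $X_{p_2,q_2}$, by Theorem \ref{thm:sufficient}. Either both are separable or both are nonseparable. Hence one of Propositions \ref{prop:separable}, \ref{prop:small} and \ref{prop:large} applies.
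\end{proof}

\subsection{Permutations}
It remains to show that, for $p \neq q$, a permutation cannot replace the volumes of the cubes by a nontrivial power.

\begin{proposition} \label{prop:theta}
Let $p \neq q$ and $\theta \in \R$. Suppose that $\pi : \cQ^A \to \cQ^B$ is a bijection with $|\pi(Q)| \asymp |Q|^\theta$ such that $\pi_* : X_{p,q}(A) \to X_{p,q}(B)$ is an isomorphism. Then $\theta = 1$.
\end{proposition}

\begin{proof}
If $p = \infty$, then Lemma \ref{lem:endpoint} allows us to replace $(p,q)$ by $(1,\infty)$. We may thus assume that $p < \infty$.

Suppose that $\theta \neq 1$, and let $x$ be the sequence of Lemma \ref{lem:tower}. A cube $Q$ of scale $-n$ in the support of $x$ contributes the term $(|Q|/|\pi(Q)|)^{1/p} \one_{\pi(Q)}$ to $G_{p,q}(\pi_* x)$. Its height is comparable to $a^{n(\theta-1)/p}$. For fixed $n$, the cubes $\pi(Q)$ have boundedly many different scales, so almost every point lies in boundedly many of them. Since $a^{n(\theta-1)/p}$ is a nonconstant geometric progression in $n$, both $G_{p,q}(\pi_* x)$ and $G_{p,p}(\pi_* x)$ are comparable to the largest term almost everywhere. Consequently,
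\[
 N^{1/q} \asymp \| x \|_{X_{p,q}(A)} \asymp \| \pi_* x \|_{X_{p,q}(B)} \asymp \| x \|_{\ell^p} \asymp N^{1/p}
\]
for all $N \in \N$, contradicting $p \neq q$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:main}(ii) and (iii)]
Suppose that $\pi_* \TLone(A) = \TLtwo(B)$. By (P1), $\pi_*$ is an isomorphism, so part (i) gives $p := p_1 = p_2$ and $q := q_1 = q_2$. Testing on unit vectors shows that
\begin{equation} \label{eq:weights}
 |Q|^{s_1} \asymp |\pi(Q)|^{s_2}, \qquad Q \in \cQ^A.
\end{equation}
By solidity, $\pi_*$ is therefore also an isomorphism of $X_{p,q}(A)$ onto $X_{p,q}(B)$.

By \eqref{eq:weights}, $s_1 = 0$ if and only if $s_2 = 0$, and in this case $\alpha_1 = \alpha_2$. If $s_1 s_2 \neq 0$ and $p \neq q$, then Proposition \ref{prop:theta} with $\theta = s_1/s_2$ again gives $\alpha_1 = \alpha_2$. This proves (ii).

If $\pi$ preserves scales, then \eqref{eq:weights} gives $a^{s_1} = b^{s_2}$. Moreover, $|\pi(Q)| = |Q|^\theta$ with $\theta = \ln b / \ln a$. By Proposition \ref{prop:theta}, either $p = q$ or $a = b$. This proves (iii).
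\end{proof}

\section{Application: Isomorphic classification of the function spaces} \label{sec:function}

In this section, $d = d_1$, the symbol $\pi$ denotes the usual number, and $\widehat{\varphi}(\xi) = \int \varphi(z) e^{-i z \cdot \xi} \, dz$. We refer to \cite{BH, B07} for the definition of the space $\FF(A)$ of tempered distributions modulo polynomials. All that we need about it is the following $\varphi$-transform theorem from these papers.

Call a Schwartz function $\varphi$ \emph{admissible} if $\widehat{\varphi} \in C_c^\infty((-\pi,\pi)^d \setminus \{0\})$ and $\sup_{j \in \Z} |\widehat{\varphi}((A^t)^j \xi)| > 0$ for all $\xi \neq 0$. For $Q = Q^A_{j,k}$, put $\varphi_Q = |Q|^{-1/2} \varphi(A^{-j} \cdot - k)$. If $\varphi$ is admissible, then
\[
 S_\varphi : \FF(A) \to \TL(A), \ f \mapsto (\langle f, \varphi_Q \rangle)_Q, \qquad T_\varphi : \TL(A) \to \FF(A), \ c \mapsto \sum_Q c_Q \varphi_Q
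\]
are bounded, where the series converges in the sense of distributions modulo polynomials. Moreover, there is an admissible $\psi$ such that $T_\psi S_\varphi$ is the identity.

In particular, $\FF(A)$ is isomorphic to a complemented subspace of $\TL(A)$. The next lemma provides the converse without assuming that $A$ admits a smooth wavelet basis.

\begin{lemma} \label{lem:complemented}
The space $\TL(A)$ is isomorphic to a complemented subspace of $\FF(A)$.
\end{lemma}

\begin{proof}
Fix $\xi_0 \in (-\pi,\pi)^d \setminus \{0\}$. Since $A$ is expansive, $(A^t)^j \xi_0 \neq \xi_0$ for $j \neq 0$. Moreover, near $\xi_0$, the points $(A^t)^j \xi$ tend uniformly to $\infty$ as $j \to \infty$ and to $0$ as $j \to -\infty$. Hence there is a ball $\mathcal{B} \subseteq (-\pi,\pi)^d \setminus \{0\}$ around $\xi_0$ whose images $(A^t)^j \mathcal{B}$ are pairwise disjoint.

Choose a nonnegative $\chi \in C_c^\infty(\R^d)$ with $\sum_{k \in \Z^d} \chi(\xi + 2\pi k)^2 = 1$. Define $\eta$ by $\widehat{\eta}(\xi) = L^{d/2} \chi(L(\xi - \xi_0))$, where $L \in \N$ is so large that $\widehat{\eta}$ is supported in $\mathcal{B}$. By Plancherel's theorem, the translates $\eta(\cdot - Lk)$, $k \in \Z^d$, are orthonormal. With $\sigma(Q^A_{j,k}) := Q^A_{j,Lk}$, it follows that $(\eta_{\sigma(Q)})_{Q \in \cQ^A}$ is an orthonormal system.

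Let $\varphi$ be admissible with $\widehat{\varphi} \geq 0$. Then $\varphi + \eta$ is admissible as well, so $S_\eta = S_{\varphi+\eta} - S_\varphi$ and $T_\eta = T_{\varphi+\eta} - T_\varphi$ are bounded. Next, $L^{-1} \sigma(Q)$ is a subset of $Q$ of measure $L^{-d} |Q|$. A change of variable and Lemma \ref{lem:FS} give $\| \sigma_* c \|_{\TL(A)} \asymp \| c \|_{\TL(A)}$ for $p < \infty$. By Lemma \ref{lem:endpoint} and $|\sigma(Q)| = |Q|$, this extends to $p = \infty$.

Thus $T_\eta \sigma_* : \TL(A) \to \FF(A)$ is bounded, and so is the map $f \mapsto (\langle f, \eta_{\sigma(Q)} \rangle)_Q$ from $\FF(A)$ to $\TL(A)$. By orthonormality, the second map is a left inverse of the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:function}]
We first show that $X := X_{p,q}$ is isomorphic to $\ell^p(X)$. Let $\mathcal{C}$ be the set of dyadic intervals with endpoint $0$. Every other dyadic interval lies in exactly one of the intervals $\pm [2^j, 2^{j+1}]$, $j \in \Z$. The sequences in $X$ that vanish on $\mathcal{C}$ therefore form the $\ell^p$-sum of countably many isometric copies of the space $W$ of sequences supported on the dyadic subintervals of $[0,1]$. The sequences supported on $\mathcal{C}$ form a copy of $\ell^p$. For $p < \infty$, this follows from Lemma \ref{lem:FS}, because the outer halves of the intervals in $\mathcal{C}$ do not overlap. For $p = \infty$, it follows from $\sum_{I \in \mathcal{C}, I \subseteq P} |I| \leq 2|P|$ for dyadic $P$. Hence $X \cong \ell^p \oplus \ell^p(W)$, which implies $X \cong \ell^p(X)$.

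Put $F := \FF(A)$. By Theorem \ref{thm:sufficient}, the $\varphi$-transform theorem and Lemma \ref{lem:complemented}, there are quasi-Banach spaces $Z_1, Z_2$ with $X \cong F \oplus Z_1$ and $F \cong X \oplus Z_2$. Pe{\l}czy\'nski's decomposition argument (see \cite{AK}) now gives
\[
 F \cong X \oplus X \oplus Z_2 \cong X \oplus F \cong \ell^p(F) \oplus \ell^p(Z_1) \oplus F \cong \ell^p(F) \oplus \ell^p(Z_1) \cong X .
\]
Thus $\FF(A) \cong \TL(A)$. The second assertion follows from Theorem \ref{thm:main}(i).
\end{proof}

\appendix

\section{Postponed proof}

The construction below adapts those of \cite{C, HK} to the lattices $D^n \Z^d$.

\begin{proof}[Proof of Lemma \ref{lem:cells}]
We make $\Z \times \Z^d$ into a tree. The parent of the vertex $(n,k)$ of level $n$ is the vertex $(n+1,k')$ with $D^{-1} k - k' \in [-\frac12,\frac12)^d$. The set $D[-\frac12,\frac12)^d$ is bounded and contains $(-5,5)^d$, so every vertex has at least one child and only finitely many. The parent of $(n,0)$ is $(n+1,0)$. If $k \neq 0$, then $\| k' \|_\infty \leq \| k \|_\infty / 10 + 1/2 < \| k \|_\infty$. Hence every vertex has an ancestor of the form $(n,0)$.

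If $(m,l)$ is a descendant of $(n,k)$, then summing along the path between them gives
\begin{equation} \label{eq:descendant}
 \| D^{m-n} l - k \|_\infty \leq \frac12 \sum_{i \geq 0} 10^{-i} = \frac59 .
\end{equation}
Let $K_{n,k}$ be the set of all limits of sequences $(D^{m_i} l_i)_i$ in which the $(m_i,l_i)$ are descendants of $(n,k)$ and $m_i \to -\infty$. This set is closed, it is the union of the sets attached to the children of $(n,k)$, and it is contained in $D^n(k + [-\frac59,\frac59]^d)$ by \eqref{eq:descendant}.

Every point of $\R^d$ is the limit of points $D^m l_m$ with $l_m \in \Z^d$ as $m \to -\infty$. By \eqref{eq:descendant}, the ancestors of the $(m,l_m)$ at level $n$ lie in a finite set. Hence the sets $K_{n,k}$, $k \in \Z^d$, cover $\R^d$. A point of $D^n(k + (-\frac49,\frac49)^d)$ lies in no $K_{n,k'}$ with $k' \neq k$, and thus it lies in $K_{n,k}$.

Order the children of each vertex linearly, with $(n,0)$ first among the children of $(n+1,0)$. Two distinct vertices of the same level have unique ancestors, possibly the vertices themselves, that are distinct siblings. Order the two vertices as these ancestors are ordered. This defines a linear order $\prec$ on each level. For $n' > n$, the descendants of $(n',0)$ at level $n$ form a finite initial segment, and these segments exhaust the level. Hence each level is ordered like $\N$. By construction, the children of the vertices in an initial segment of level $n+1$ form an initial segment of level $n$.

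Define
\[
 U_{n,k} := \bigcup_{(n,k') \prec (n,k)} K_{n,k'}, \qquad C_{n,k} := K_{n,k} \setminus U_{n,k}, \qquad I_{n,k} := \big[ \, |U_{n,k}|, \ |U_{n,k}| + |C_{n,k}| \, \big).
\]
The $C_{n,k}$ are Borel sets that partition $\R^d$ and satisfy (c), and the $I_{n,k}$ partition $[0,\infty)$. The set $U_{n,k}$ coincides with the corresponding set for the first child of $(n,k)$. It follows that $C_{n,k}$ and $I_{n,k}$ are the disjoint unions of the sets, respectively the intervals, attached to the children of $(n,k)$. This proves (a) and (b).
\end{proof}

\end{document}
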